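\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\ta}{\widetilde{\alpha}}
\newcommand{\oa}{\overline{\alpha}}
\newcommand{\ot}{\widetilde{t}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bad}{\textsf{``bad advice''}}
\newcommand{\Find}{\textsf{Find}}
\newcommand{\Escape}{\textsf{Escape}}
\newcommand{\Count}{\textsf{Count}}
\newcommand{\Peel}{\textsf{Peel}}
\newcommand{\Rough}{\textsf{Rough}}
\newcommand{\Refine}{\textsf{Refine}}
\DeclareMathOperator{\esc}{esc}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\alg}[1]{\begin{center}\fbox{\parbox{0.95\linewidth}{#1}}\end{center}}

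\title{Optimal testable algorithms for approximately counting cliques\\ in sublinear time and space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to estimate the number $t$ of $k$-cliques in a graph with $m$ edges when its arboricity $\alpha$ is unknown, or is supplied as advice that may be wrong. For triangles, Eden, Rubinfeld and Vasilyan achieved time and streaming space $(m\alpha/t+m/t^{2/3})\cdot\mathrm{poly}(1/\eps,\log n)$.

For every fixed $k\ge3$ we give a $(1\pm\eps)$-approximation, with failure probability $\delta$, in expected time
\[
O\left(\left(\frac{m\alpha^{k-2}}{\eps^2t}+\frac{m}{(\eps t)^{2/k}}\right)\log\frac1\delta\right).
\]
Whenever this bound is below $m$, we prove it optimal up to a constant factor in all of $m,\alpha,t,\eps,\delta$. With a trusted bound on $\alpha$ the first term suffices, which closes a gap left by Bishnu, Chanda and Mishra.

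In streams, the term $m/t^{2/3}$ turns out to be unnecessary: six passes and space $(m\alpha/t)\cdot\mathrm{poly}(1/\eps,\log n)$ suffice for triangles, with no information about $\alpha$. More generally, we determine the constant-pass space complexity of testable $k$-clique counting, up to $\mathrm{poly}(1/\eps,\log n)$ factors, for every $k$ and over the whole range of $t$.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}
Triangles and larger cliques are among the most studied patterns in sublinear graph algorithms. Let $G$ have $n$ vertices, $m$ edges and $t$ cliques of size $k$. In the augmented query model, which allows degree, neighbor and pair queries and uniform edge samples, $t$ can be estimated in time $O^*(m^{k/2}/t)$~\cite{ELRS,ERS18,AKK}.\footnote{The notation $O^*(\cdot)$ suppresses factors polynomial in $1/\eps$ and $\log n$. Plain $O,\Omega,\Theta$ suppress only constants depending on $k$, which is fixed throughout.}

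Sparse graphs allow better bounds. Given a guaranteed upper bound $\oa$ on the arboricity $\alpha=\alpha(G)$, both the time and the constant-pass streaming space drop to $O^*(m\oa^{k-2}/t)$~\cite{ERS20,BS20,FP22}. If the guarantee is false, however, these algorithms may return a wrong estimate without warning.

Eden, Rubinfeld and Vasilyan~\cite{ERV} addressed this with \emph{testable} algorithms. Such an algorithm receives advice $\ta$. It may reject the advice if $\alpha>\ta$, but on every graph it is unlikely to return a wrong estimate. Their main theorem is a testable triangle counting algorithm with expected time $O^*((m\ta/t+m/t^{2/3})\log\frac1\delta)$. They derive an advice-free version and a $9$-pass streaming version with the same bound, and ask whether the streaming space and number of passes are optimal.

The exact query complexity was open even for triangles with a trusted bound. Bishnu, Chanda and Mishra~\cite{BCM} proved an upper bound of $m\oa\log(1/\delta)/(\eps^3t)$ times polylogarithmic factors, and a lower bound of order $m\oa\log(1/\delta)/(\eps^2t)$. They posed closing this gap, and treating $k$-cliques, as open problems.

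\subsection{Our Contribution}
We answer these questions. Fix $k\ge3$ and $\eps,\delta\in(0,1/10]$. As in~\cite{ERV}, the algorithms are given $m$. Define
\[
Q(a,t)=\frac{ma^{k-2}}{\eps^2t}+\frac{m}{(\eps t)^{2/k}}.
\]

\begin{theorem}[Testable clique counting]\label{thm:test}
In the augmented query model there is a testable algorithm for counting $k$-cliques whose expected time, on every graph and with every advice $\ta$, is $O(Q(\ta,t)\log\frac1\delta)$.
\end{theorem}

Our advice-free algorithm adapts to a parameter that can be much smaller than the arboricity. For a clique $C$, let $d(C)$ be the least degree of its vertices, and let $D_j$ be the sum of $d(C)$ over all $j$-cliques. Put
\begin{equation}\label{eq:params}
\lambda=\max_{2\le j<k}(D_j/m)^{1/(j-1)},\qquad
\beta=\min\{2\alpha,(k!\,t)^{1/k}\},\qquad \kappa=\max\{\lambda,\beta\}.
\end{equation}
We always have $\kappa\le4\alpha$ (Section~\ref{sec:notation}).

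\begin{theorem}[Instance-adaptive clique counting]\label{thm:adapt}
There is an algorithm that takes no advice, returns $\hat t\in(1\pm\eps)t$ with probability at least $1-\delta$ on every graph, and runs in expected time $O(Q(\kappa,t)\log\frac1\delta)$. In particular, its expected time is $O(Q(\alpha,t)\log\frac1\delta)$.
\end{theorem}

Replacing $\alpha$ by $\kappa$ can save a polynomial factor already for triangles. Take the disjoint union of $K_{a,a}$, $a$ triangles and a matching of $a^3$ edges. For constant $\eps,\delta$ the bound of~\cite{ERV} is linear in $m$, while ours is $O(m^{7/9})$.

\begin{theorem}[Trusted advice]\label{thm:trust}
Given a guarantee that $\alpha\le\oa$, a $(1\pm\eps)$-approximation of $t$ can be computed with probability at least $1-\delta$ in expected time $O\big(\frac{m\oa^{k-2}}{\eps^2t}\log\frac1\delta\big)$.
\end{theorem}

\paragraph{Optimality of the bound.}
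Call integers $(m,a,t)$ \emph{admissible} if $k\le a\le c\sqrt m$ and $1\le t\le c\,ma^{k-2}$, where $c=c(k)>0$ is a small constant. Up to constant factors, this covers all possible values of the edge count, arboricity and nonzero clique count.

\begin{theorem}\label{thm:lb}
Let $(m,a,t)$ be admissible. Every testable algorithm, given advice $a$, makes
\[
\Omega\big(\min\{m,\;Q(a,t)\log(1/\delta)\}\big)
\]
queries in expectation on some graph with $m$ edges, at most $2m$ vertices, arboricity at most $a$, and between $t$ and $2t$ cliques of size $k$. For algorithms that may trust the advice, the same holds with only the first term of $Q$.
\end{theorem}

Such graphs can be read in full with $O(m)$ queries, so the query complexity is determined up to a constant factor in both settings.

\paragraph{Further results.}
We next consider insertion-only edge streams in arbitrary order. As in~\cite{ERV}, the algorithm is also given a rough estimate $\ot\in[t/4,t]$. Define
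\[
\Sp(a,t)=\begin{cases}
m & t\le a^{k-3},\\
m\sqrt{a^{k-3}/t} & a^{k-3}\le t\le a^{k-1},\\
ma^{k-2}/t & a^{k-1}\le t\le a^k,\\
ma/t^{3/k} & t\ge a^k.
\end{cases}
\]

\begin{theorem}\label{thm:stream}
The following are possible in $4k-6$ passes.
\begin{enumerate}
\item[(a)] Without advice, one can return $\hat t\in(1\pm\eps)t$ with probability at least $1-\delta$, in expected space $O^*\big((m\alpha^{k-2}/t+m\alpha/t^{3/k})\log\frac1\delta\big)$.
\item[(b)] With advice $\ta$, there is a testable algorithm with space $O^*(\Sp(\ta,t)\log\frac1\delta)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:streamlb}
Let $(m,a,t)$ be admissible and $\eps=\delta=1/10$. For some $\ot=\Theta(t)$, every $p$-pass testable algorithm given $m$, $\ot$ and advice $a$ needs $\Omega(\Sp(a,t)/p)-O(\log m)$ bits of space.
\end{theorem}

For triangles, part (a) gives six passes and space $O^*(m\alpha/t)$, which is what Bera and Seshadhri~\cite{BS20} achieve with a trusted bound. So neither the space nor the number of passes in~\cite{ERV} is optimal. For example, when $\alpha=O(1)$ and $t=\Theta(m)$, the space falls from $O^*(m^{1/3})$ to $O^*(1)$.

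Taking $a=\Theta(\sqrt m)$ shows that the constant-pass complexity in general graphs is
$\Theta^*(\min\{m,\ m^{(k+1)/4}/\sqrt t,\ m^{k/2}/t\})$.
For $k\ge4$, the bounds of Bera and Chakrabarti~\cite{BC17} left a polynomial gap here. Unlike the query bounds, our streaming bounds are tight only up to the factors hidden in $O^*$, and we do not claim that the number of passes is minimal.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|l|c|c|}
\hline
Setting & Previous bound & This paper\\\hline
Time, testable & $O^*\big(\frac{m\ta}{t}+\frac m{t^{2/3}}\big)$ \cite{ERV} & $O\big(\frac{m\ta}{\eps^2t}+\frac m{(\eps t)^{2/3}}\big)$\\\hline
Queries, trusted & $\frac{m\oa}{\eps^3t}\cdot\mathrm{polylog}$ \cite{BCM} & $O\big(\frac{m\oa}{\eps^2t}\big)$\\\hline
Space, testable & $O^*\big(\frac{m\ta}{t}+\frac m{t^{2/3}}\big)$, 9 passes \cite{ERV} & $O^*\big(\frac{m\ta}t\big)$, 6 passes\\\hline
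Space, no advice & $O^*\big(\frac{m\alpha}{t}+\frac m{t^{2/3}}\big)$, $O(\log n)$ passes \cite{ERV} & $O^*\big(\frac{m\alpha}t\big)$, 6 passes\\\hline
\end{tabular}
\caption{Arboricity-dependent bounds for $k=3$ and constant $\delta$.}
\end{table}

\subsection{Overview of the algorithms and lower bounds}
\subsubsection{The sublinear-time algorithm}
\textbf{Earlier algorithms.} Eden, Ron and Seshadhri~\cite{ERS20} grow cliques one vertex at a time, drawing each new vertex from the neighbors of a minimum-degree vertex. To control the variance, they assign each $k$-clique to one growth order that avoids heavy sub-cliques. The algorithms of~\cite{ERV,BCM} do likewise for triangles. Heaviness thresholds cost a factor $1/\eps$, and classifying sub-cliques reliably costs logarithmic factors.

\textbf{Our algorithm.} We keep the growth process but run it as a memoryless depth-first search that halts at the first $k$-clique. The probability of reaching a clique along a given order is then exactly proportional to the probability that fresh searches from the prefixes of that order all find nothing. The latter event can be sampled. This lets us count most cliques with a $0/1$ random variable, without classifying anything.

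The uncounted cliques form a smaller weighted instance, which we peel in the same way. If the search rate is a large constant times $\beta$, the remaining weight decays geometrically, and so does the cost of successive levels. As in~\cite{ERV}, soundness comes from the fact that few edges cannot span many cliques. We use this fact to test the decay directly, in any graph.

\subsubsection{The streaming algorithms}
The term $m/t^{2/3}$ is the number of uniform edges needed to hit a hidden clique on $t^{1/3}$ vertices. A streaming algorithm can sample that many edges without holding them all at once. We hold an edge only while both endpoints keep reappearing often enough. In a graph of low arboricity almost all edges are dropped quickly, whereas most edges of a dense subgraph survive, whatever the order of the stream. For $t<\ta^{k-1}$ we use a different algorithm, based on random colorings and vertex samples.

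\subsubsection{The lower bounds}
For the first term of $Q$ we encode a bit string with a gadget in the style of Eden and Rosenbaum~\cite{ER18}, and reduce from estimating its Hamming weight, as~\cite{AN22,BCM} do for triangles. For the second term we plant a clique as in~\cite{ERV}, but in a graph that already has $\Theta(t)$ cliques. The streaming bounds reduce from set disjointness, following~\cite{BC17,BS20} for two players and~\cite{BKV} for many.

\subsection{Additional related work}
\paragraph{Testable algorithms and unknown parameters.}
The testable framework originates in learning theory~\cite{RV23}. Sublinear-time estimation of the arboricity itself is studied in~\cite{EMR}. Etgar, Gilbert, Liu and McGregor~\cite{EGLM} study how to dispense with the rough estimate $\ot$ in random-order streams.

\paragraph{Techniques.}
Counting an object only for the first experiment that succeeds on it is the coverage idea of Karp, Luby and Madras~\cite{KLM}. Claim~\ref{clm:identity} is analogous to the last-exit decomposition for Markov chains. Claim~\ref{clm:weights} uses the covering argument behind the Hardy--Littlewood maximal inequality. Section~\ref{sec:few} combines colorful sampling~\cite{PT12} with the vertex sampling used by McGregor, Vorotnikova and Vu~\cite{MVV}, who obtained space $O^*(m/\sqrt t)$ for triangles. Its choice of a core is borrowed from the sunflower literature~\cite{ALWZ}.

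\subsection{Organization}
Section~\ref{sec:prelim} contains definitions. Section~\ref{sec:alg} proves Theorems~\ref{thm:test}--\ref{thm:trust}, with two run-time calculations deferred to Appendix~\ref{app}. Section~\ref{sec:lb} proves Theorem~\ref{thm:lb}, and Section~\ref{sec:stream} treats streams.

\section{Preliminaries}\label{sec:prelim}
\subsection{Testable algorithm definition}
\begin{definition}[\cite{ERV}]
A \emph{testable algorithm} receives $\eps,\delta$ and a positive integer $\ta$, and returns a number or \bad, subject to two requirements.
\begin{itemize}
\item \textbf{Completeness.} If $\alpha\le\ta$, it returns \bad{} with probability at most $\delta$.
\item \textbf{Soundness.} For all $G$ and $\ta$, it returns a number outside $(1\pm\eps)t$ with probability at most $\delta$.
\end{itemize}
\end{definition}

It suffices to prove our upper bounds for $\delta=1/10$. For smaller $\delta$, make $O(\log\frac1\delta)$ independent runs, reject if more than half reject, and otherwise return the median of the numbers obtained. By Chernoff's bound, with probability $1-\delta$ fewer than a quarter of the runs return a wrong number and, under correct advice, fewer than half reject.

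\subsection{The augmented query model}
The graph is simple, with vertex set $[n]$. One query returns the degree $d(v)$ of a given vertex, its $i$th neighbor, whether a given pair is an edge, or an independent uniform edge. Arithmetic operations and biased coin flips take unit time. In streams we count words of $O(\log(n/\eps))$ bits, ignoring an additive constant number of words. Truncating random reals to this precision has a negligible effect.

We assume $t\ge1$. For $t=0$ the time bounds are vacuous, and one can ensure termination by running an exact algorithm in parallel.

For real $q>0$, running an experiment \emph{$q$ times} means making each of $\lceil q\rceil$ runs independently with probability $q/\lceil q\rceil$. If one run succeeds with probability $p$, the number of successes is binomial with mean $qp$.

\subsection{Notations and useful inequalities}\label{sec:notation}
Let $\cK_j$ be the set of $j$-cliques. For a clique $C$, let $\Gamma(C)$ be its set of common neighbors, and write $C+v$ for $C\cup\{v\}$. The following bounds are standard; see~\cite{CN}.

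\begin{lemma}\label{lem:basic}
(i) A vertex set $X$ contains at most $|X|(2\alpha)^{j-1}$ cliques of size $j$. (ii) $D_j\le2m(2\alpha)^{j-1}$. (iii) Any $s$ edges form at most $(2s)^{k/2}$ cliques of size $k$.
\end{lemma}
\begin{proof}
Repeatedly removing a vertex of minimum degree gives a \emph{degeneracy order}, in which each vertex has at most $2\alpha$ later neighbors. Charging each clique to its first vertex gives (i) and (ii). In a graph with $s$ edges each vertex has at most $\sqrt{2s}$ later neighbors, and charging each clique to its first two vertices gives (iii).
\end{proof}

Hence $1\le\lambda\le4\alpha$ and $\kappa\le4\alpha$. Since $|\cK_{j+1}|\le D_j$, we also have
\begin{equation}\label{eq:lambda}
D_j\le m\lambda^{j-1}\quad(2\le j<k),\qquad |\cK_j|\le m\lambda^{j-2}\quad(2\le j\le k).
\end{equation}

\section{The Cliques Approximation Algorithm}\label{sec:alg}
\subsection{Preliminaries for clique counting}
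\begin{definition}[Chains]
A \emph{chain} is a sequence $\sigma=(C_j\subset\dots\subset C_k)$ with $C_l\in\cK_l$. It is a \emph{full chain of $K$} if $j=2$ and $C_k=K$. The $k!/2$ full chains of each $K$ are ordered lexicographically.
\end{definition}

\begin{definition}[Filters]
A \emph{filter} $f$ is a randomized procedure that accepts a given $K\in\cK_k$ with some probability $f(K)$, using fresh randomness in each call. Its \emph{mass} is $|f|=\sum_Kf(K)$, and $\cost(f)$ is the sum over $K\in\cK_k$ of its expected time on $K$. The filter $\one$ always accepts.
\end{definition}

The chains in the next claim are used only in the analysis.

\begin{claim}\label{clm:balanced}
One can choose a full chain $\sigma_K$ of each $K\in\cK_k$ so that, for $2\le j\le k$, every $j$-clique belongs to at most $j!\,\beta^{k-j}$ chosen chains.
\end{claim}
\begin{proof}
It suffices to order the vertices of each $K$ so that every $j$-tuple is a prefix of at most $\beta^{k-j}$ cliques. If $\beta=2\alpha$, use a degeneracy order.

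Otherwise $t=\beta^k/k!$. We show by induction on $r$ that any family of at most $\beta^r/r!$ sets of size $r$ can be ordered so that every $j$-tuple, $1\le j\le r$, is a prefix of at most $\beta^{r-j}$ sets. The case $r=1$ is trivial. For $r\ge2$, some element $v$ of the union lies in at most $\beta^{r-1}/(r-1)!$ sets. Indeed, this holds for every element if the union has size at most $\beta$, and it follows by averaging otherwise. Put $v$ first in the sets containing it, and order their other elements by induction. Then delete these sets and repeat.
\end{proof}

\subsection{The algorithm}
The basic procedures depend on a filter $f$ and on a \emph{rate} $\gamma(C)>0$ for each clique with $2\le|C|<k$. Outside Section~\ref{sec:stream}, the rate is a single number $\gamma$.

\alg{
$\Find(C)$
\begin{enumerate}
\item If $|C|=k$, run $f$ on $C$. Return the chain $(C)$ if it accepts, and $\bot$ otherwise.
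\item Otherwise repeat the following \emph{step}.
\begin{enumerate}
\item With probability $\gamma(C)/(\gamma(C)+d(C))$, \emph{stop} and return $\bot$.
\item Otherwise \emph{try} a uniform neighbor $v$ of a fixed minimum-degree vertex of $C$. If $v\in\Gamma(C)$, call $\Find(C+v)$. If that call returns a chain, prepend $C$ and return it.
\end{enumerate}
\end{enumerate}
$\Escape(C_j,\dots,C_k)$. Call $\Find(C_{k-1}),\dots,\Find(C_j)$ in this order. Fail as soon as one call returns a chain. Succeed if none does.

\medskip
$\Count(e)$. Call $\Find(e)$, and fail if it returns $\bot$. If it returns a full chain $\sigma$ of $K$, run \Escape{} on every full chain of $K$ preceding $\sigma$. Succeed if all these runs fail.

\medskip
$\Peel(K)$. Run $f$ on $K$, and reject if it rejects. Otherwise run \Escape{} on every full chain of $K$. Accept if all these runs fail.
}

Note that \Peel{} is itself a filter. We denote it by $\Peel_\gamma(f)$, or by $f'$ for short.

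The main algorithm computes an upper estimate $U$ of $t$ and then refines it. The constants $c_0$, $A$ and $c_1,c_2$ depend only on $k$, and are fixed in Claims~\ref{clm:detect}, \ref{clm:cost} and~\ref{clm:rough}.

\alg{
\textsf{Approx-Cliques}$(a,\eps)$. Let $U=\Rough(a)$ and return $\Refine(U,\eps/(16c_2))$.

\medskip
$\Rough(a)$
\begin{enumerate}
\item For $s=1,2,\dots$, run \Find{} on a uniform edge, with filter $\one$ and rate $\gamma_s=\max\{a,\sqrt{m/s}\}$, until a chain is returned. Let $T$ be the last value of $s$.
\item Return $U=c_1m\gamma_T^{k-2}/T$.
\end{enumerate}
$\Refine(U,\eta)$
\begin{enumerate}
\item Let $\theta=A^{-2}$ and $U_i=\theta^iU$. Let $\ell$ be the least integer with $\theta^\ell\le\eta$.
\item For $j=0,1,\dots$, until all $\ell$ tests of one iteration pass:
\begin{enumerate}
\item Let $\gamma=g_j:=2^j\eta^{1/(k-2)}(\eta U)^{1/k}$, $f_0=\one$ and $f_{i+1}=\Peel_\gamma(f_i)$.
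\item For $i=1,\dots,\ell$, let $L_{ij}=100(1+j+\ell-i)$. Run \Find{} on a uniform edge $L_{ij}m/(c_0U_i^{2/k})$ times, with filter $f_i$ and rate $U_i^{1/k}$. Test $i$ passes if fewer than $L_{ij}/2$ runs return a chain.
\end{enumerate}
\item Let $M=m\gamma^{k-2}$. For $i=0,\dots,\ell-1$, run \Count{} on a uniform edge $q_i=M(2\theta)^i/(\eta^2U)$ times, with filter $f_i$ and rate $\gamma$. Let $Z_i$ be the number of successes. Return $\hat t=\sum_iMZ_i/q_i$.
\end{enumerate}
}

In Step 2(b), the searches made inside the filter $f_i$ still use rate $\gamma$.

\subsection{Analyzing procedures \Find{} and \Peel}
Let $h(C)$ be the probability that $\Find(C)$ returns a chain, and put
\[
x(C)=\sum_{v\in\Gamma(C)}h(C+v),\qquad H_j=\sum_{C\in\cK_j}h(C).
\]
A step at $C$ tries each particular neighbor with probability $1/(\gamma(C)+d(C))$. Therefore
\begin{equation}\label{eq:h}
h(C)=\frac{x(C)}{\gamma(C)+x(C)},\qquad\text{and so}\qquad
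\sum_{C\in\cK_j}\gamma(C)h(C)\le(j+1)H_{j+1}.
\end{equation}
Since $H_k=|f|$, if the rate equals $\gamma$ on all cliques of size at least $j$, then
\begin{equation}\label{eq:H}
H_j\le\frac{k!}{j!}\cdot\frac{|f|}{\gamma^{k-j}}.
\end{equation}
The success probability of $\Escape(\sigma)$ is $\esc(\sigma)=\prod_{l=j}^{k-1}(1-h(C_l))$. When counting steps, we include those of recursive calls to \Find, but not those made inside the filter.

\begin{claim}\label{clm:identity}
For arbitrary rates, every chain $\sigma=(C_j,\dots,C_k)$ and every integer $b$,
\[
\Pr[\Find(C_j)\text{ returns $\sigma$ after $b$ steps}]
=\frac{f(C_k)}{\prod_{l=j}^{k-1}\gamma(C_l)}\Pr[\Escape(\sigma)\text{ succeeds after $b$ steps}].
\]
For a constant rate $\gamma$, \Count{} succeeds on a uniform edge with probability $(|f|-|f'|)/(m\gamma^{k-2})$.
\end{claim}
\begin{proof}
A successful run of $\Escape(\sigma)$ consists, for each $l=j,\dots,k-1$, of a sequence of unsuccessful tries at $C_l$ followed by a stop. A run of $\Find(C_j)$ that returns $\sigma$ consists, for each such $l$, of a sequence of unsuccessful tries at $C_l$ followed by a try of the vertex in $C_{l+1}\setminus C_l$. It ends with an acceptance by $f$.

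Match the runs that have the same unsuccessful tries, including the transcripts of their recursive calls. Matched runs have equally many steps. Replacing the stop at $C_l$ by the try of one specified vertex divides the probability by $\gamma(C_l)$, and acceptance multiplies it by $f(C_k)$. This proves the identity.

It follows that $m\gamma^{k-2}$ times the success probability of \Count{} is
\begin{equation}\label{eq:telescope}
\sum_Kf(K)\sum_\sigma\esc(\sigma)\prod_{\sigma'<\sigma}(1-\esc(\sigma'))
=\sum_Kf(K)\Big(1-\prod_\sigma(1-\esc(\sigma))\Big),
\end{equation}
where $\sigma,\sigma'$ range over the full chains of $K$. The right side is $|f|-|f'|$.
\end{proof}

\begin{claim}\label{clm:contract}
For a constant rate $\gamma$, we have $|f'|\le2k!\,(\beta/\gamma)\,|f|$.
\end{claim}
\begin{proof}
Since $|f'|\le|f|$, we may assume $\gamma\ge2\beta$. By Claim~\ref{clm:balanced} and~\eqref{eq:H},
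\[
|f'|\le\sum_K(1-\esc(\sigma_K))\le\sum_{j=2}^{k-1}j!\,\beta^{k-j}H_j
\le k!\,|f|\sum_{j=2}^{k-1}(\beta/\gamma)^{k-j}\le2k!\,(\beta/\gamma)|f|.\qedhere
\]
\end{proof}

The next claim does not involve the arboricity. It is the source of soundness.

\begin{claim}\label{clm:detect}
There is $c_0>0$ such that for every graph, filter $f$ and constant rate $\gamma$,
\[
c_0\min\{|f|/\gamma^{k-2},\,|f|^{2/k}\}\le H_2\le k!\,|f|/\gamma^{k-2}.
\]
\end{claim}
\begin{proof}
The upper bound follows from~\eqref{eq:H}. Call a clique $C$ with $2\le|C|<k$ \emph{light} if $h(C)\le1/2$, and \emph{heavy} otherwise. By~\eqref{eq:h}, a light clique has $x(C)\le2\gamma h(C)\le\gamma$. Let $F(C)=\sum_{K\supseteq C}f(K)$. We show by downward induction on $j$ that every light $j$-clique satisfies $F(C)=O(\gamma^{k-j}h(C))$.

For $j=k-1$ this holds because $F(C)=x(C)$. Let $j<k-1$. At most $2x(C)$ vertices $v$ make $C+v$ heavy, so at most $(2x(C))^{k-j}=O(\gamma^{k-j-1}x(C))$ cliques $K\supseteq C$ use only such vertices outside $C$. Every other $K\supseteq C$ contains a light clique $C+v$. By induction, these $K$ have total mass $O(\gamma^{k-j-1}x(C))$. The bound $x(C)\le2\gamma h(C)$ completes the induction.

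Thus the $k$-cliques with a light edge have mass $O(\gamma^{k-2}H_2)$. There are at most $2H_2$ heavy edges, so Lemma~\ref{lem:basic}(iii) gives $|f|\le O(\gamma^{k-2}H_2)+(4H_2)^{k/2}$. This implies the lower bound.
\end{proof}

The following bound is proved in Appendix~\ref{app:cost}.

\begin{claim}\label{clm:cost}
For a constant rate $\gamma$, let $W=m\max\{\gamma,\lambda\}^{k-2}$. On a uniform edge, \Find{} and \Count{} take expected time $O\big((W+\cost(f))/(m\gamma^{k-2})\big)$. Moreover, $\cost(\one)=O(W)$, and there is a constant $A\ge4$ such that $W+\cost(f')\le A\,(W+\cost(f))$.
\end{claim}

\subsection{Correctness of \textsf{Approx-Cliques}}
Let $s^*=\max\{ma^{k-2}/t,\;m/t^{2/k}\}$ and $z=\max\{1,t/U\}$.

\begin{claim}\label{clm:rough}
There are constants $c_1,c_2\ge1$ such that for every graph and every $a\ge0$, $\Rough(a)$ satisfies
\[
\Pr[t\le U\le c_2t]\ge0.99,\qquad \EX[T]=O(s^*),\qquad \EX[z^k]=O(1).
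\]
The expected time of $\Rough(0)$ is $O(m/t^{2/k}+m\lambda^{k-2}/t)$.
\end{claim}
\begin{proof}
For real $s>0$, let $u(s)=m\gamma_s^{k-2}/s=\max\{ma^{k-2}/s,(m/s)^{k/2}\}$. Then $u(s^*)=t$, and $1\le u(s)/u(s')\le(s'/s)^{k/2}$ for $s\le s'$. Also $s^*\ge1/2$ by Lemma~\ref{lem:basic}(iii).

Call number $s$ returns a chain with probability $H_2/m$. The rates $\gamma_s$ are non-increasing and $m\gamma_{s^*}^{k-2}=s^*t$. So by Claim~\ref{clm:detect}, this probability is at most $k!/s^*$ for $s\le s^*$, and at least $c_0/s^*$ for $s\ge s^*$. Consequently
\[
\Pr[T\le ys^*]\le k!\,y\quad(0<y\le1),\qquad \Pr[T\ge s]=O(\exp(-c_0s/s^*)).
\]
For a large constant $c'$ we thus have $T/s^*\in[1/c',c']$ with probability $0.99$. Take $c_1=(c')^{k/2}$ and $c_2=c_1^2$. The two expectations follow from the exponential tail and $z\le\max\{1,T/s^*\}^{k/2}$.

For $a=0$, call $s$ has expected time $O(1+\lambda^{k-2}(s/m)^{(k-2)/2})$ by Claim~\ref{clm:cost}, independently of whether it is reached. Summing against $\Pr[T\ge s]$ gives $O(s^*+m\lambda^{k-2}(s^*/m)^{k/2})$, which is the stated bound.
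\end{proof}

\begin{claim}\label{clm:estimate}
If $|f_i|\le U_i$ for $0\le i\le\ell$, then Step 3 of \Refine{} returns $\hat t$ with $|\hat t-t|\le16\eta U$ with probability at least $0.99$. In all cases, Step 3 has expected time $O(W/(\eta^2U)+\ell)$.
\end{claim}
\begin{proof}
By Claim~\ref{clm:identity}, $Z_i$ is binomial with mean $q_i(|f_i|-|f_{i+1}|)/M$. Hence $\EX[\hat t]=t-|f_\ell|\in[t-\eta U,t]$, and
\[
\mathrm{Var}[\hat t]\le\sum_i\frac M{q_i}|f_i|\le\eta^2U^2\sum_i2^{-i}\le2\eta^2U^2.
\]
Chebyshev's inequality gives the first assertion. By Claim~\ref{clm:cost}, $\cost(f_i)=O(A^iW)$, so level $i$ has expected time $O(1+(2\theta A)^iW/(\eta^2U))$. The second assertion follows since $2\theta A\le1/2$.
\end{proof}

\begin{claim}\label{clm:correct}
For every graph and every $a\ge0$, \textsf{Approx-Cliques}$(a,\eps)$ returns $\hat t\in(1\pm\eps)t$ with probability at least $0.97$.
\end{claim}
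\begin{proof}
Fix $U\in[t,c_2t]$. If $|f_i|>U_i$ in iteration $j$, then by Claim~\ref{clm:detect} test $i$ sees at least $L_{ij}$ chains in expectation. By Chernoff's bound it passes with probability at most $\exp(-L_{ij}/8)$. These probabilities sum to less than $0.01$ over all $j\ge0$ and $i\le\ell$. The loop ends almost surely by Claim~\ref{clm:time} below. So with probability $0.99$ the selected rate satisfies the hypothesis of Claim~\ref{clm:estimate}. Finally, $16\eta U\le\eps t$.
\end{proof}

\begin{claim}\label{clm:time}
For every $U>0$, $\Refine(U,\eps/(16c_2))$ has expected time $O(z^kQ(\kappa,t))$.
\end{claim}

The proof is in Appendix~\ref{app:time}. Claims~\ref{clm:rough}, \ref{clm:correct} and~\ref{clm:time} with $a=0$ prove Theorem~\ref{thm:adapt}.

\subsection{From instance-adaptive counting to testable and trusted counting}
\begin{proof}[Proof of Theorem~\ref{thm:test}]
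Run \textsf{Approx-Cliques}$(\ta,\eps)$, and let $c_3$ be a large constant. Return \bad{} as soon as either of the following happens:
\begin{itemize}
\item during call $s$ of \Rough, the total number of tries so far exceeds $c_3s$;
\item \Refine{} runs for more than $c_3Q(\ta,U)$ time.
\end{itemize}

\emph{Run-time.} The time is $O(T+Q(\ta,U))=O(T+zQ(\ta,t))$. By Claim~\ref{clm:rough}, its expectation is $O(Q(\ta,t))$ on every graph.

\emph{Soundness.} Any number returned is the output of the uninterrupted algorithm, so Claim~\ref{clm:correct} applies.

\emph{Completeness.} Let $\alpha\le\ta$. With probability $0.99$ we have $t\le U\le c_2t$. In that case \Refine{} has expected time $O(Q(\ta,U))$, so by Markov's inequality the second cutoff has probability at most $0.01$.

For the first cutoff, imagine that call $s$ is made for every $s\ge1$, and let $Y_s$ be its number of tries. A call $\Find(C)$ tries each particular neighbor at most $1/\gamma_s$ times in expectation. So each $j$-clique is visited at most $j!/(m\gamma_s^{j-2})$ times in expectation, and
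\[
\EX[Y_s]\le\sum_{j=2}^{k-1}\frac{j!\,D_j}{m\gamma_s^{j-1}}=O(\ta/\gamma_s).
\]
Let $s_0=m/\ta^2$. The calls $s<s_0$ contribute at most $\sum_{s<s_0}Y_s/s$ to any average $(Y_1+\dots+Y_r)/r$. This sum has expectation $O(\sum_{s<s_0}(ss_0)^{-1/2})=O(1)$. The variables $Y_s$ with $s\ge s_0$ are i.i.d.\ with mean $O(1)$. Their running averages form a reverse martingale, so by Doob's maximal inequality they ever exceed $c_3/2$ with probability $O(1/c_3)$. Hence the first cutoff has probability $O(1/c_3)\le0.01$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trust}]
Take $\gamma=4k!\,\oa/\theta$, so that $W=M=m\gamma^{k-2}$. Claim~\ref{clm:contract} gives $|f_i|\le\theta^it$. Thus \Count{} on a uniform edge, with filter $\one$, succeeds with probability between $t/(2M)$ and $t/M$, in expected time $O(1)$. Repeat it until it first succeeds, say in run $T$, and put $U=20M/T$. Then $t\le U\le2000t$ with probability at least $0.98$, and $\EX[1/U]=O(1/t)$.

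Now run Steps 1 and 3 of \Refine{} with this $\gamma$ and $\eta=\eps/32000$. Claim~\ref{clm:estimate} gives correctness and expected time $O(M/(\eps^2t))$.
\end{proof}

\section{A Lower Bound for Testable Clique Counting Algorithms}\label{sec:lb}
\begin{proof}[Proof of Theorem~\ref{thm:lb}]
\textbf{The graphs.} Let $r=\min\{\lfloor a/k\rfloor,\lfloor t^{1/(k-2)}\rfloor\}$. A \emph{block} has vertex sets $X_1,\dots,X_{k-2},Y,Y',Z,Z'$, each of size $r$. Each $X_i$ is completely joined to the other $X_j$, to $Y$ and to $Z$. The block encodes one bit for each $(i,j)\in[r]^2$. If the bit is $1$, it has edges $y_iz_j$ and $y'_iz'_j$. If the bit is $0$, it has edges $y_iz'_j$ and $y'_iz_j$.

A block is $k$-partite, has at most $k^2r^2$ edges, and has maximum degree at most $a$. It contains exactly $r^{k-2}$ cliques of size $k$ for each bit equal to $1$. Take $\lfloor m/(2k^2r^2)\rfloor$ blocks, and add a disjoint matching of $m'\ge m/2$ edges to reach exactly $m$ edges.

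The resulting graph has arboricity at most $a$ and encodes $N=\Theta(m)$ bits. Its degrees do not depend on the bits. Give each bit fixed positions in the adjacency lists and two fixed positions in the edge list. Then every query can be answered by reading at most one bit.

Let $w=\lceil t/r^{k-2}\rceil$. Strings of weight $w$ give $t_0=wr^{k-2}\in[t,2t]$ cliques. Either $r=\lfloor a/k\rfloor$ or $w=O(1)$. So admissibility gives $w\le N/8$, and $N/w=\Omega(\min\{m,ma^{k-2}/t\})$.

Suppose the algorithm makes at most $q/10$ queries in expectation on each graph of weight $w$. On such a graph, with probability at least $1-2\delta-0.1\ge0.7$, it returns a number in $I=(1\pm\eps)t_0$ within $q$ queries. Every number in $I$ is a wrong answer for a graph with at least $(1+3\eps)t_0$ cliques.

\medskip\noindent
\textbf{The first term.} Assume $q\le N/20$, and let $\Delta=\lceil3\eps w\rceil\le w$. Let $P$ and $P'$ be the distributions of the algorithm's transcript on uniform strings of weight $w$ and $w+\Delta$. In both, stop the algorithm when it exceeds $q$ queries or has read more than $w/2$ ones.

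Under $P$, at most $qw/N$ ones are read in expectation, so the second stop has probability at most $0.1$. Hence the event of returning a number in $I$ without being stopped has probability at least $0.6$ under $P$, and at most $\delta$ under $P'$. By data processing,
\[
\mathrm{KL}(P\|P')\ge0.6\ln(1/\delta)-\ln2\ge\tfrac14\ln(1/\delta).
\]
Before a stop, a new bit is $1$ with conditional probabilities $p$ and $p'$ satisfying $0\le p'-p\le2\Delta/N$ and $w/(2N)\le p'\le1/2$. It therefore contributes at most $(p-p')^2/(p'(1-p'))\le16\Delta^2/(Nw)$ to the divergence. The chain rule gives $q\ge Nw\ln(1/\delta)/(64\Delta^2)$.

If $\eps w\ge1$ then $\Delta\le4\eps w$, and otherwise $\Delta\le3$. In all cases,
\[
q=\Omega\left(\min\left\{m,\frac{ma^{k-2}}{\eps^2t}\log\frac1\delta\right\}\right).
\]
All graphs used so far have arboricity at most $a$, so this bound also holds for trusted advice.

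\medskip\noindent
\textbf{The second term.} Fix a graph $G$ of weight $w$, and assume $q\le m'/8$. Let $b$ be least with $\binom bk\ge3\eps t_0$, and let $s=\binom b2=O(1+(\eps t)^{2/k})$. By admissibility, $s\le m'/2$. Form $G'$ by deleting $s$ uniformly chosen matching edges and placing a clique on $b$ of their endpoints. The new edges take the positions of the deleted ones in the edge list. Then $G'$ has $m$ edges and at least $(1+3\eps)t_0$ cliques.

A run on $G$ with at most $q$ queries involves endpoints of at most $2q$ matching edges. If none of these edges was chosen, the run on $G'$ with the same randomness is identical. This happens with probability at least $(1-4q/m')^s\ge\exp(-8qs/m')$. Soundness on $G'$ gives $\delta\ge0.7\exp(-8qs/m')$. Hence in all cases $q=\Omega(\min\{m,\,m(\eps t)^{-2/k}\log(1/\delta)\})$.
\end{proof}

\section{Testable Streaming Algorithms for Counting Cliques}\label{sec:stream}
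\subsection{Edge weights from the order of the stream}
Let the stream be $e_1,\dots,e_m$, and let $d_{[i,s]}(v)$ be the number of edges among $e_i,\dots,e_s$ that contain $v$. For $v\in e_i$ and $\tau\ge i$, define
\[
w_\tau(e_i,v)=\min_{i\le s\le\tau}\frac{m\cdot d_{[i,s]}(v)}{s-i+1},\qquad
w_\tau(e_i)=\min_{v\in e_i}w_\tau(e_i,v).
\]
Write $w=w_m$. The weight $w_\tau(e)$ is at least $1$ and is non-increasing in $\tau$. It can be maintained in $O(1)$ words from the moment $e$ arrives.

\begin{claim}\label{clm:weights}
For every graph and every order of the stream:
\begin{enumerate}
\item[(i)] For every $\tau$, $\sum_{i\le\tau}w_\tau(e_i)\le8m\alpha(1+\log_2m)$.
\item[(ii)] Each triangle can be assigned to one of its edges so that every edge $e$ receives at most $2w(e)$ triangles.
\end{enumerate}
\end{claim}
\begin{proof}
(i) For a power of two $b$, consider the edges $e_i$ with $b\le\tau-i+1<2b$. Let $G_b$ be formed by the last $\min\{2b,\tau\}$ edges up to time $\tau$. Taking $s=\tau$ shows that $w_\tau(e_i)$ is at most $m/b$ times the smaller $G_b$-degree of the endpoints of $e_i$. By Lemma~\ref{lem:basic}(ii) applied to $G_b$, these weights sum to at most $(m/b)\cdot8b\alpha$. Now sum over $b$.

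(ii) We first show that for each vertex $v$ and each $y>0$, at most $y$ edges $e\ni v$ have $w(e,v)\le y$. Each such edge begins an interval $J$ of the stream that contains at most $y|J|/m$ edges at $v$. Select the interval of the first such edge, then that of the first such edge not yet covered, and so on. The selected intervals are disjoint and cover all the edges in question. Together they contain at most $y$ edges at $v$.

Orient each edge $e$ away from an endpoint $v$ with $w(e,v)=w(e)$. Every triangle has distinct edges $e,e'$ such that $w(e')\le w(e)$ and the tail of $e'$ lies in $e$. Indeed, if two of its edges leave the same vertex, let $e$ be the heavier of them and $e'$ the other. If the triangle is a directed cycle, let $e$ be its heaviest edge and $e'$ the next one. Assign the triangle to $e$. Given $e$, the triangle is determined by $e'$, and by the previous paragraph there are at most $w(e)$ choices of $e'$ at each endpoint of $e$.
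\end{proof}

\subsection{The algorithm without advice}
Let $\rho=400/(\eps^2\ot)$, $L=c_4/\eps$ for a large constant $c_4$, and $g=L\,\ot^{1/k}$. We use the filter $\one$ and the rates
\[
\gamma(e)=Lw(e)\quad\text{for edges},\qquad\gamma(C)=g\quad\text{for }3\le|C|<k.
\]
A \emph{batch} calls $\Find(e)$ a Poisson number of times, with mean $\rho g^{k-3}\gamma(e)$, independently for each edge $e$.

\alg{
\textsf{Stream-Cliques}$(\ot,\eps)$
\begin{enumerate}
\item Run two independent batches. Let $B$ be the largest number of steps of a call in the first batch, or $0$ if that batch is empty.
\item For each call of the second batch that returns a chain $\sigma$ within $B$ steps, run \Escape{} for at most $B$ steps on each earlier full chain of the same clique. Count the call if none of these runs succeeds.
\item Return $Z/\rho$, where $Z$ is the number of calls counted.
\end{enumerate}
}

\begin{proof}[Proof of Theorem~\ref{thm:stream}(a)]
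\textbf{Correctness.} Let $\esc_B(\sigma)$ be the probability that $\Escape(\sigma)$ succeeds within $B$ steps. By Claim~\ref{clm:identity} and the telescoping in~\eqref{eq:telescope}, given $B$ the variable $Z$ is Poisson with mean $\rho t_B$, where
\[
t_B=\sum_K\Big(1-\prod_\sigma(1-\esc_B(\sigma))\Big)\le t.
\]
Modify each chain $\sigma_K$ of Claim~\ref{clm:balanced}: replace its edge by the edge to which Claim~\ref{clm:weights}(ii) assigns its triangle. An edge $e$ now belongs to at most $12w(e)\beta^{k-3}$ chosen chains. By~\eqref{eq:h}, $\sum_ew(e)h(e)\le3H_3/L$. Using~\eqref{eq:H} for $j\ge3$ and $\beta/g=O(1/L)$, we obtain
\[
\sum_K(1-\esc(\sigma_K))\le\frac{36\beta^{k-3}H_3}L+\sum_{j=3}^{k-1}j!\,\beta^{k-j}H_j=O(t/L).
\]
Let $\mu(b)$ be the expected number of calls in a batch that take more than $b$ steps. Claim~\ref{clm:identity} gives $\rho\sum_\sigma(\esc(\sigma)-\esc_B(\sigma))\le\mu(B)$, where the sum is over all full chains. Therefore
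\[
t_B\ge\sum_K\esc_B(\sigma_K)\ge t-O(t/L)-\mu(B)/\rho.
\]
The function $\mu$ is non-increasing and tends to $0$. Let $b^*$ be the largest integer $b\ge0$ with $\mu(b)\ge5$, if there is one. The event $\mu(B)\ge5$ requires that no call of the first batch exceed $b^*$ steps, which has probability at most $\exp(-5)<0.01$. Outside this event, $t_B\ge(1-\eps/2)t$. Chebyshev's inequality gives $|Z/\rho-t_B|\le\eps t/2$ with probability $0.99$. So the output is correct with probability at least $0.98$.

\medskip\noindent
\textbf{The first pass.} Let $\nu=\rho Lg^{k-3}$. For each batch and each arriving edge $e$, draw a uniform $\xi_e\in[0,1]$, and hold $e$ for as long as $\xi_e\le1-\exp(-\nu w_\tau(e))$. For each edge held at the end, draw its number of calls from the Poisson distribution with mean $\nu w(e)$, conditioned on being positive. This produces exactly the distribution of a batch.

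At each time, the number of held edges is a sum of independent indicators with mean $O(\nu m\alpha\log m)$, by Claim~\ref{clm:weights}(i). By Chernoff's bound and a union bound over times, its expected maximum is $O((\nu m\alpha+1)\log m)$.

\medskip\noindent
\textbf{The other passes.} The second pass computes the degrees of the held endpoints. We then simulate queries by passes, as in~\cite{FP22}. Unfold each call to \Find{} into a tree: at every clique, make all tries up to the first stop, even if an earlier try has succeeded. The true call is the depth-first traversal of this tree up to its first $k$-clique. Each of the $k-2$ levels takes one pass to fetch the chosen neighbors and one pass to obtain their adjacencies and degrees.

The runs of \Escape{} are then simulated in parallel in the same way, keeping only the leftmost $B$ tries on each level of each tree. These include all tries among the first $B$ steps of the traversal. The total number of passes is $2+4(k-2)=4k-6$.

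An unfolded batch makes $O(\rho g^{k-j-1}D_j)$ tries at $j$-cliques in expectation. By Lemma~\ref{lem:basic}(ii), its expected size is
\[
O\Big(\nu m\alpha\log m+\rho\sum_{j=2}^{k-1}g^{k-j-1}m\alpha^{j-1}\Big)
=O^*\Big(\frac{m\alpha}{t^{3/k}}+\frac{m\alpha^{k-2}}t\Big).
\]
The same bound holds for $\EX[B]$. The second batch returns at most $k!\,\rho t=O(\eps^{-2})$ chains in expectation, independently of $B$. Each of them needs $O(B)$ further space, so the bound holds for the whole algorithm.
\end{proof}

\subsection{Graphs with few cliques}\label{sec:few}
\begin{lemma}\label{lem:few}
Suppose that $b\ge2\alpha$ is given and $b^{k-3}\le\ot\le b^{k-1}$. Then a $(1\pm\eps)$-approximation of $t$ can be computed with probability $0.99$, in six passes and space $O^*(m\sqrt{b^{k-3}/t})$.
\end{lemma}
\begin{proof}
Let $N$ be the largest power of two with $N^2b^{k-3}\le\ot$. Then $N\le b$ and $N^{k-1}\le\ot$. Our goal is space $O^*(m/N)$. In this proof $\rho=c_5\eps/\ot$, for a small constant $c_5$.

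\medskip\noindent
\textbf{Samplers.} We use $O(\log m)$ \emph{types} $(j,x)$. They are $(k,1)$, $(2,N)$, and all $(j,x)$ with $3\le j<k$ and $x\in\{1,2,4,\dots,N\}$. A \emph{pair} of type $(j,x)$ is $(S,K)$ with $S\in\cK_j$ and $S\subseteq K\in\cK_k$. When $3\le j<k$ we also require $d(S)\ge xb$. Pairs of different types are regarded as distinct.

The sampler of type $(j,x)$ gives each vertex a uniform color out of $N/x$, and independently marks it with probability $1/N$. It \emph{catches} $(S,K)$ if $S$ is monochromatic and all of $K\setminus S$ is marked. This has probability $\pi=x^{j-1}/N^{k-1}\ge\rho$. It \emph{keeps} each caught pair independently with probability $\rho/\pi$, so every pair is kept with probability exactly $\rho$. It \emph{isolates} a pair if that is the only pair kept.

The vertex labels need only be $2k$-wise independent, so we read them from a random polynomial over a binary field. We can also run a sampler conditioned on keeping a given pair $(S,K)$. To do so, draw the values on $K$ from their conditional distribution and complete the polynomial by interpolation.

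Two preliminary passes find all vertices of degree at least $b$, with their degrees, in space $O(m/b+1)$~\cite{MG}. In one more pass a sampler stores all edges at marked vertices. Type $(k,1)$ also stores all monochromatic edges. A type with $3\le j<k$ also stores the monochromatic edges between vertices of degree at least $xb$; these vertices span at most $\alpha\cdot2m/(xb)\le m/x$ edges. So at most $3m/N$ edges are stored in expectation. All edges of a caught pair are stored, except possibly the edge $S$ in type $(2,N)$. For that type we enumerate the caught pairs in a further pass, as $S$ arrives.

\medskip\noindent
\textbf{Most cliques can be isolated.} Let $t(S)$ be the number of $k$-cliques containing $S$. For $K\in\cK_k$, let the \emph{core} $S_K$ maximize $t(S)N^{|S|-1}/\ot$ over $S\subseteq K$ with $|S|\ge2$, and let $\Phi$ be the maximum. We choose a \emph{preferred pair} for $K$ as follows.
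\begin{itemize}
\item If $\Phi\le1$, take $(K,K)$ of type $(k,1)$.
\item If $\Phi>1$ and $|S_K|=2$, take $(S_K,K)$ of type $(2,N)$.
\item If $\Phi>1$ and $j=|S_K|\ge3$, take $(S_K,K)$ of type $(j,x)$, where $x$ is the largest power of two at most $\min\{\Phi,N\}$.
\end{itemize}
In the last case $j<k$, because $N^{k-1}\le\ot$. The pair satisfies the degree requirement, since Lemma~\ref{lem:basic}(i) applied to $\Gamma(S_K)$ gives
\[
d(S_K)\,b^{k-j-1}\ge t(S_K)=\Phi\,\ot/N^{j-1}\ge\Phi\,b^{k-3}/N^{j-3}\ge\Phi\,b^{k-j}.
\]

Condition on keeping the preferred pair $(S,K)$. Another pair $(S',K')$ of the same type is then kept with probability $\rho\,(N/x)^{\max\{|X|-1,0\}}N^{|Y|}$, where $X=S\cap S'$ and $Y=(K\setminus S)\cap(K'\setminus S')$. For given $X$ and $Y$ there are at most $2^kt(X\cup Y)$ such pairs. We bound their total contribution in two cases.
\begin{itemize}
\item If $|X|\ge2$ and $x<N$, then $\Phi\le2x$ and $t(X\cup Y)N^{|X|+|Y|-1}\le\Phi\,\ot$. The contribution is $O(\rho t)$.
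\item Otherwise the contribution is at most $2^k\rho\,t(Y)N^{|Y|}$. For $Y=\emptyset$ this is $O(\rho t)$.
\end{itemize}
We bound the terms with $Y\ne\emptyset$ in the second case after summing over $K$. If $Y\subseteq K\setminus S_K$, maximality of the core gives $t(S_K\cup Y)\le t(S_K)/N^{|Y|}$. So a fixed $Y$ arises for at most $\sum_St(S)/N^{|Y|}\le2^kt/N^{|Y|}$ cliques $K$. Since $\sum_Yt(Y)\le2^kt$, these terms sum to $O(\rho t^2)$.

Thus, summed over all $K$, the conditional probabilities that the preferred pair is not isolated total $O(\rho t^2)$. This is at most $\eps t/4$ for small $c_5$.

\medskip\noindent
\textbf{The estimator.} Abort a sampler if it stores more than $3m/(N\zeta)$ edges, where $\zeta$ is $\eps\rho\ot/4$ divided by the number of types. An unconditioned run aborts with probability at most $\zeta$. For a pair $P$, let $\iota(P)$ be the probability that $P$ is isolated without an abort, given that it is kept. Isolation events within one type are disjoint. So aborts reduce $\sum_P\iota(P)$ by at most $\zeta/\rho$ per type, and by at most $\eps t/4$ in total.

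Order the pairs of each $K$, across all types. In one \emph{trial}, run the sampler of each type. When one isolates a pair $P$ of $K$ without aborting, run the conditioned sampler for every earlier pair of $K$. Count $1$ if none of these runs isolates its pair without aborting. Telescoping as in~\eqref{eq:telescope}, the expected count of a trial is
\[
\rho\sum_K\Big(1-\prod_{P\text{ a pair of }K}(1-\iota(P))\Big)\in[(1-\eps/2)\rho t,\;\rho t].
\]
Make $q=\lceil400/(\eps^2\rho\ot)\rceil=O(\eps^{-3})$ trials in parallel, and divide the total count by $q\rho$. The total is a sum of independent indicators, so Chebyshev's inequality gives the required accuracy. The degrees, the samplers and the conditioned samplers take two passes each, and the space is $O^*(m/N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stream}(b)]
Let $b=16\ta$. If $\ot<b^{k-3}$, store the graph. If $\ot>b^{k-1}$, run \textsf{Stream-Cliques}.

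In the remaining range, run the algorithm of Lemma~\ref{lem:few}, and check the advice during its first pass by edge sampling, as in~\cite{MTVV}. Keep each edge with probability $p=\min\{1,30\ln n/\ta\}$, and reject if some vertex set $X$ spans more than $2p\ta|X|$ kept edges. This takes expected space $O^*(m/\ta)$, which is $O^*(\Sp(\ta,t))$ in this range.

If $\alpha\le\ta$, a given $X$ causes rejection with probability at most $n^{-10|X|}$, so the check passes with probability $0.99$. If $\alpha>8\ta$, the Nash-Williams formula $\alpha=\max_X\lceil|E(X)|/(|X|-1)\rceil$~\cite{NW} gives a set $X$ spanning at least $4\ta|X|$ edges. The check then rejects with probability $0.99$, by Chernoff's bound. If $\alpha\le8\ta$, Lemma~\ref{lem:few} applies.

In all cases, return \bad{} if the space exceeds $100$ times the bound on its expectation that holds when $\alpha\le\ta$. This bound is $O^*(\Sp(\ta,t))$. The cutoff preserves soundness, and under correct advice it occurs with probability at most $0.01$.
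\end{proof}

\subsection{The space lower bound}
In \emph{promise disjointness}, $P\ge2$ players hold subsets of $[N]$. Either the sets are pairwise disjoint, or they all share one element and are otherwise pairwise disjoint. Distinguishing these cases with error at most $1/3$ requires $\Omega(N/P)$ bits of communication in total~\cite{Gro}.

\begin{proof}[Proof of Theorem~\ref{thm:streamlb}]
We give two ways to turn the players' sets into a graph with at most $m/2$ edges. In the disjoint case, the graph has arboricity at most $a$ and no $k$-clique. In the intersecting case, it has exactly $t_1=\Theta(t)$ cliques of size $k$.

To either graph we add the blocks of Section~\ref{sec:lb}, set to contain $t_0\in[t_1,2t_1]$ cliques, and we put $\ot=t_0$. The players feed their edges to the algorithm in turn, passing on its memory and an edge counter. The last player pads the stream to $m$ edges with a disjoint matching. The clique count is either $t_0$ or in $[1.5t_0,2t_0]$, so $\ot$ is valid in both cases.

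The algorithm returns a number in $(1\pm\eps)t_0$ with probability at least $0.8$ in the disjoint case, and at most $0.1$ in the other. Hence it needs $\Omega(N/(pP^2))-O(\log m)$ bits.

\medskip\noindent
\textbf{The case $t\le a^k$.} Let $b$ be the largest integer with $b\le a/k$ and $b^{k-3}\le t$. Put $\tau=t/b^{k-3}$, $r=\min\{b,\lceil\sqrt\tau\rceil\}$ and $s=\lceil\tau/r^2\rceil$. The graph is $k$-partite, with parts $X_1,\dots,X_{k-3},Y,Z,V$.
\begin{itemize}
\item Each $X_i$ has size $b$ and is completely joined to all other parts.
\item $Y$ and $Z$ consist of $\lfloor b/r\rfloor$ groups $Y_i$ and $Z_i$ of size $r$, and $Y_i$ is completely joined to $Z_i$.
\item $V$ consists of $\lfloor m/(4kbs)\rfloor$ groups $V_j$ of size $s$. By admissibility there is at least one.
\end{itemize}
There are two players, and the universe consists of the pairs $(i,j)$. For each of its elements, the first player completely joins $V_j$ to $Y_i$. The second player does the same with $Z_i$.

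Every edge touches one of the at most $(k-1)b\le a$ vertices outside $V$. So the arboricity is at most $a$, and there are at most $a^2+m/4\le m/2$ edges. A common element creates $t_1=sr^2b^{k-3}\in[t,4t]$ cliques, and there are no others. Finally,
\[
N=\Theta(m/(rs))=\Theta(\min\{m/\sqrt\tau,\;mb/\tau\})=\Omega(\Sp(a,t)),
\]
because either $b=\Theta(a)$ or $\tau=O(1)$.

\medskip\noindent
\textbf{The case $t>a^k$.} Let $r=a\lceil t^{1/k}/a\rceil=\Theta(t^{1/k})$. Partition the edges of the complete $k$-partite graph with parts of size $r$ into $P=\binom k2r/a$ copies of $K_{a,r}$. Take $N=\lfloor m/(4ar)\rfloor$ disjoint copies of its vertex set. For each of its elements $i$, player $j$ inserts the $j$th piece into the $i$th copy.

In the disjoint case the edges form vertex-disjoint copies of $K_{a,r}$. In the intersecting case there are $t_1=r^k$ cliques. By admissibility, $N\ge1$ and there are at most $Nar+k^2r^2\le m/2$ edges. Finally, $N/P^2=\Theta(ma/r^3)=\Theta(ma/t^{3/k})$.
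\end{proof}

\appendix
\section{Deferred Proofs for the Clique Counting Algorithm}\label{app}
\subsection{The cost of the procedures}\label{app:cost}
\begin{proof}[Proof of Claim~\ref{clm:cost}]
Put $W_f=W+\cost(f)$. By~\eqref{eq:lambda}, each of $t$, $\gamma^{k-j}|\cK_j|$ and $\gamma^{k-j-1}D_j$ is at most $W$. In particular, $\cost(\one)=O(W)$.

Let $r(C)$ be the expected time of $\Find(C)$, and define
\[
R_j=\sum_{C\in\cK_j}r(C),\qquad \Psi_j=\sum_{C\in\cK_j}(\gamma+x(C))\,r(C).
\]
Then $R_k=O(W_f)$. For $|C|<k$, the steps at $C$ are i.i.d., and each ends the call with probability $(\gamma+x(C))/(\gamma+d(C))$. Wald's identity gives
\[
(\gamma+x(C))\,r(C)\le O(\gamma+d(C))+\sum_{v\in\Gamma(C)}r(C+v).
\]
Summing over $C$, we get $\gamma R_j\le\Psi_j\le O(\gamma|\cK_j|+D_j)+(j+1)R_{j+1}$. By downward induction,
\begin{equation}\label{eq:R}
\gamma^{k-j}R_j\le\gamma^{k-j-1}\Psi_j=O(W_f)\qquad(2\le j<k).
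\end{equation}
The case $j=2$ bounds the time of \Find{} on a uniform edge.

Let $\Lambda$ be the sum, over all full chains $\sigma=(C_2,\dots,C_k)$, of $f(C_k)$ times the expected time of $\Escape(\sigma)$. That run calls $\Find(C_j)$ with probability $\esc(\sigma^+)$, where $\sigma^+=(C_{j+1},\dots,C_k)$. By Claim~\ref{clm:identity},
\[
f(C_k)\esc(\sigma^+)=\gamma^{k-j-1}\Pr[\Find(C_{j+1})\text{ returns }\sigma^+].
\]
For a fixed $C_j$, summing over $\sigma^+$ gives $\gamma^{k-j-1}x(C_j)$. There are $j!/2$ choices for the part of $\sigma$ below $C_j$. So by~\eqref{eq:R},
\[
\Lambda=O\Big(\sum_{j=2}^{k-1}\gamma^{k-j-1}\sum_{C\in\cK_j}x(C)\,r(C)\Big)=O(W_f).
\]
Therefore $\cost(f')\le\cost(f)+\Lambda+O(t)=O(W_f)$, which gives the constant $A$.

Finally, on a uniform edge \Find{} returns a chain of $K$ with probability at most $k!\,f(K)/(m\gamma^{k-2})$. So the runs of \Escape{} in \Count{} take expected time $O(\Lambda/(m\gamma^{k-2}))$.
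\end{proof}

\subsection{Run-time bound}\label{app:time}
\begin{proof}[Proof of Claim~\ref{clm:time}]
Define
\[
Q_0=\frac m{(\eta U)^{2/k}},\qquad W_j=m\max\{g_j,\lambda\}^{k-2},\qquad V_j=\frac{W_j}{\eta^2U}.
\]
The choice of $g_0$ gives $mg_0^{k-2}/(\eta^2U)=Q_0$. Hence $V_j\ge2^jQ_0$ and $V_j\le V_{j+1}\le2^{k-2}V_j$.

By Claim~\ref{clm:cost}, test $i$ of iteration $j$ has expected time
\[
O\Big(1+L_{ij}\Big(\frac m{U_i^{2/k}}+\frac{A^iW_j}{U_i}\Big)\Big).
\]
Both fractions grow geometrically in $i$, while $L_{ij}$ is linear in $\ell-i$. Also $U_\ell=\Theta(\eta U)$ and $A^\ell=O(\eta^{-1/2})$. So iteration $j$ has expected time $O((1+j)(Q_0+\sqrt\eta\,V_j)+\ell)$. If it is the last iteration, Step 3 adds $O(V_j+\ell)$ by Claim~\ref{clm:estimate}.

By Markov's inequality and Claims~\ref{clm:detect} and~\ref{clm:contract}, test $i$ fails with probability at most
\[
\frac{2k!}{c_0}\cdot\frac{|f_i|}{U_i}\le\frac{2k!}{c_0}\,z\Big(\frac{2k!\,\beta}{\theta g_j}\Big)^i.
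\]
Summing over $i\ge1$, there is $g^*=\Theta(\beta z)$ such that iteration $j$ fails with probability at most $g^*/g_j$. Let $j^*\ge0$ be least with $g_{j^*}\ge g^*$. Iteration $j^*+r$ is reached with probability at most $2^{-r(r-1)/2}$, while the cost bounds grow only exponentially in $r$. The total expected time is therefore
\[
O\big((1+j^*)^2(Q_0+\sqrt\eta\,V_{j^*}+\ell)+V_{j^*}\big).
\]

Since $g_0\ge\eta^2U^{1/k}$ and $\beta\le(k!\,zU)^{1/k}$, we have $j^*=O(\log(z/\eta))$. Thus $(1+j^*)^2\sqrt\eta=O(z)$ and $(1+j^*)^2\ell=O(z/\eta)$. Also $(1+j^*)^2Q_0=O(2^{j^*}Q_0)=O(V_{j^*})$. So the total is $O(zV_{j^*}+z/\eta)$.

Finally, $g_{j^*}\le\max\{g_0,2g^*\}$ and $1/U\le z/t$ give $V_{j^*}=O(z^{k-1}Q(\kappa,t))$. By~\eqref{eq:lambda}, $Q(\kappa,t)\ge\eps^{-2}$, so the term $z/\eta$ is also $O(z^kQ(\kappa,t))$.
\end{proof}

\end{document}
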